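# 3-connected 2-crossing-critical graphs without $V_{10}$ have at most 58 vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bokal, Oporowski, Richter and Salazar proved that a 3-connected 2-crossing-critical graph either is a twisted cyclic sequence of tiles from a list of 42, or has at most three million vertices. They suggested that the true bound should be "60 vertices or so". We prove the bound 58, without using a computer.

## 1. Introduction

A graph is *2-crossing-critical* if its crossing number is at least 2 and every proper subgraph has crossing number at most 1. The Möbius ladder $V_{2n}$ is a $2n$-cycle together with its $n$ long diagonals.

Bokal, Oporowski, Richter and Salazar [5] reduced the classification of 2-crossing-critical graphs to the 3-connected case. They constructed a family $\mathcal T(\mathcal S)$ of 3-connected 2-crossing-critical graphs from 42 tiles. They proved that it contains every 3-connected 2-crossing-critical graph with a $V_{10}$-subdivision [5, Theorems 2.14 and 5.5].

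Only finitely many 3-connected 2-crossing-critical graphs have no $V_{10}$-subdivision; this is due to Ding, Oporowski, Thomas and Vertigan [7]. The best bounds on their order that I know of are:

- three million vertices in general [5, Theorems 1.1 and 17.1];
- 4001 vertices for peripherally 4-connected graphs, due to Arroyo [2];
- 60 vertices for graphs that have no $V_8$-subdivision either [5, Theorem 17.1].

Parts of this finite class are described in [3, 4, 12], and recent work still states the classification only up to finitely many exceptions [6]. Remark 17.3 of [5] suggests that all the exceptions have "at most 60 vertices or so". We prove this.

**Theorem 1.** *Let $G$ be a 3-connected 2-crossing-critical graph. If $G$ contains no subdivision of $V_{10}$, then $|V(G)|\le 58$. If $G$ contains no subdivision of $V_8$, then $|V(G)|\le 48$.*

So "3 million" can be replaced by "58" in the main theorem of [5]. With the results of [5] quoted above, this gives the following.

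**Corollary 2.** *A 3-connected graph with at least 59 vertices is 2-crossing-critical if and only if it belongs to $\mathcal T(\mathcal S)$.*

We do not list the remaining graphs, and we do not claim that 58 is sharp.

The proof of Theorem 1 uses elementary bridge theory [11] and three published results. Numbering in [5] follows the arXiv version.

- **(Q1)** A 3-connected nonplanar graph with at least six vertices contains a subdivision of $K_{3,3}=V_6$ [9].
- **(Q2)** A 3-connected 2-crossing-critical graph that does not embed in the projective plane is one of eleven graphs, each with fewer than 20 vertices. This follows from [1, 8]; see [5, Figure 3.1].
- **(Q3)** Let $G$ be 3-connected and 2-crossing-critical, with more than 10 vertices. If $H\subseteq G$ is a subdivision of $V_{2n}$, $n\ge3$, and $G$ has no subdivision of $V_{2n+2}$, then every $H$-bridge is a tree [5, Lemma 16.4].

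The use of the projective plane goes back to Richter [10]. Lemma 3 is a variant of the "box" argument in [5, Lemmas 5.12–5.13]. Removing local bridges by rerouting is an idea of Tutte.

## 2. Frames and their drawings

Graphs may have parallel edges. Connectivity refers to the underlying simple graph. A *1-drawing* is a drawing on the sphere with at most one crossing.

Throughout, $G$ is a counterexample to Theorem 1, and $n$ is the largest integer such that $G$ contains a subdivision of $V_{2n}$. By (Q1), either $n=3$ and $|V(G)|>48$, or $n=4$ and $|V(G)|>58$. By (Q2), $G$ embeds in the projective plane.

A *frame* is a subdivision $H\subseteq G$ of $V_{2n}$. Its *nodes* $v_0,\dots,v_{2n-1}$ lie in this order on its *rim* $R$. Its *branches* are the *rim branches* $r_i$, from $v_i$ to $v_{i+1}$, and the *spokes* $s_i$, from $v_i$ to $v_{i+n}$. We write $b^\circ$ for the set of interior vertices of a branch $b$.

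An *$H$-path* is a path with distinct ends in $H$ and with no other vertex, and no edge, in $H$. A *bridge* is either an edge outside $H$ with both ends in $H$, or a component of $G-V(H)$ together with its edges to $H$. Its vertices in $H$ are its *attachments*. A bridge is *local* if all its attachments lie on one branch.

By (Q3), every bridge is a tree whose leaves are its attachments. Its other vertices have degree at least 3. If a bridge $B$ has $a$ non-node attachments and $z$ node attachments, it therefore has at most

$$\operatorname{wt}(B):=2a+z-2$$

vertices that are not nodes. We call this its *weight*.

In a 1-drawing of a graph containing $H$, the crossing is between two branches of $H$. We call this pair the *sector* of the drawing. For $n=3$, the sectors are the pairs of disjoint branches. For $n=4$, they are the pairs $\{r_i,r_j\}$ with $j-i\in\{3,4,5\}$ [5, Lemma 3.6].

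Regard the crossing as a vertex $\times$. It divides the two crossed branches into four *arms*, and turns $H$ into a subdivision of a 3-connected plane graph. Up to symmetry the faces are as follows, where $i$ stands for $v_i$.

| $n$ | sector | faces |
|---|---|---|
| 3 | $\{r_0,r_3\}$ | ×03, ×14, ×123, ×450, 1254, 2305 |
| 4 | $\{r_0,r_4\}$ | ×04, ×15, ×1234, ×5670, 1265, 2376, 3407 |
| 4 | $\{r_0,r_3\}$ | ×04, ×123, ×154, ×370, 1265, 2376, 45670 |

Two bridges with attachments on a cycle *overlap* unless the attachments of one lie in a closed arc between consecutive attachments of the other. We use two standard facts about a 1-drawing of $H$.

- **(F1)** A set of vertices not contained in one branch lies on at most one face. In particular, a non-local bridge has at most one face available to it.
- **(F2)** A set of bridges can be added without new crossings if each can be drawn in a face and no two in the same face overlap. Edges parallel to uncrossed edges of $H$ can always be added.

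## 3. Caps

For $n=3$, a *cap* is the subtree of $H$ induced by a node and the interiors of its three branches. For $n=4$, the caps are the eight subtrees

$$T_i=r_i\cup r_{i-1}^\circ\cup r_{i+1}^\circ\cup s_i^\circ\cup s_{i+1}^\circ .$$

If an $H$-path has both ends in a cap $T$, its *trace* in $T$ is the path of $T$ joining those ends.

**Lemma 3.** *Let $T$ be a cap of any frame $H$.*

*(a) If an $H$-path $P$ has both ends in $T$, then its trace is uncrossed in every 1-drawing of $H\cup P$.*

*(b) Distinct $H$-paths with ends in $T$ have edge-disjoint traces.*

*(c) No bridge has three attachments in $T$.*

*(d) Every bridge has weight at most 10 if $n=3$, and at most 8 if $n=4$.*

*Proof.* The graph $\Theta=H-V(T)$ consists of three internally disjoint paths with the same ends, and $T$ has a neighbour in the interior of each. Any connected subgraph of $G-V(\Theta)$ with three such neighbours forms a $K_{3,3}$-minor with $\Theta$.

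(a) Let $e$ be an edge of the trace. Then $(T\cup P)-e$ is connected, so $(H\cup P)-e$ is nonplanar. Hence $e$ is not crossed.

(b) Suppose two traces share an edge. Then the two paths and their traces lie in a block $L$ of $G-V(\Theta)$ that is not a cycle.

Embed $G$ in the projective plane. Then $\Theta$ contains a noncontractible cycle $N$. Otherwise $\Theta$ would lie in a disc, each of its faces would be bounded by only two of its three paths, and no face could contain $T$.

The complement of $N$ is an open disc containing $L$. Let $C$ be the outer cycle of $L$ in this disc, and let $\Delta\supseteq L$ be the closed disc bounded by $C$. The $C$-bridge $M$ containing $\Theta$ lies outside the interior of $\Delta$. Every other $C$-bridge avoids $\Theta$ and has at least two attachments. It therefore contains an edge of $L$, and so lies in $\Delta$. Since $L\ne C$, the graph $C\cup M$ is a proper subgraph of $G$ and has a 1-drawing.

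From the interior of each of the three paths of $\Theta$, walk through $T$ to $L$. Each walk starts outside $\Delta$, so it reaches $C$ within $M$. Hence $(C\cup M)-e$ has a $K_{3,3}$-minor for every edge $e$ of $C$. So $C$ is uncrossed in the 1-drawing, and $M$ lies on one side of it. Pasting $\Delta$ into the other side gives a 1-drawing of $G$, a contradiction.

(c) The three paths joining three vertices of a tree are not pairwise edge-disjoint. Apply (b).

(d) Sum (c) over all caps. For $n=3$, a node lies in one cap and a non-node vertex of $H$ in two, so $2a+z\le12$. For $n=4$, a node lies in two caps and a non-node vertex in at least three. So $3a+2z\le16$, which gives $2a+z\le10$. ∎

## 4. Choosing the frame

For $n=4$, a *crossbar* is an $H$-path from $s_i^\circ$ to $s_{i+1}^\circ$ for some $i$. By the table, a crossbar can only be drawn in the face $v_iv_{i+1}v_{i+5}v_{i+4}$. In particular, $r_i$ and $r_{i+4}$ are then uncrossed.

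Fix a frame $H$ by the following criteria, in order of priority. The first two apply only when $n=4$.

1. $H$ has a crossbar, if any frame has one.
2. The rim is as short as possible.
3. $H$ has as few vertices as possible.
4. $H$ has as few local bridges as possible.

**Lemma 4.**

*(a) If $n=4$ and an edge outside $H$ joins two rim vertices of one cap, then these vertices are adjacent on $R$.*

*(b) Every local bridge is an edge parallel to an edge of $H$.*

*(c) $|V(G)|\le 2n+\sum\operatorname{wt}(B)$, where the sum is over the non-local bridges.*

*(d) The union of $H$, all local bridges, and at most three non-local bridges has a 1-drawing. If $n=4$, "three" can be replaced by "five".*

*Proof.* (a) Otherwise replace the trace by the edge. For each node in the interior of the trace, extend its spoke along the trace to an end of the trace. Use the end that is not beyond the other node of the cap, and is not that node or on the branch to it. This gives a frame with a shorter rim, and every crossbar remains a crossbar. This contradicts the choice of $H$.

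We prove the rest in three steps.

*Step 1: every local bridge is an edge. It is either parallel to an edge of $H$, or joins the ends of a spoke on which a crossbar ends.*

Let $B$ have all its attachments on a branch $b$ with ends $u,v$. Each of $b-u$ and $b-v$ lies in a cap. By Lemma 3(c), $B$ is an edge, or a claw $K_{1,3}$ with attachments $u,x,v$.

Suppose first that a crossbar $Q$ ends on $b$. We may assume $b=s_0$ and that $Q$ joins $s_0^\circ$ to $s_1^\circ$. The traces of $Q$ in $T_0$ and $T_4$ together cover $s_0$. The first contains the edge of $s_0$ at $v_0$, and the second the edge at $v_4$. By Lemma 3(b), any $H$-path with both ends on $s_0$ must then join $v_0$ to $v_4$. So $B$ is the edge $v_0v_4$.

Now suppose that no crossbar ends on $b$. Rerouting $b$ through $B$ then preserves all crossbars. If $B$ is an edge, criteria 2 and 3 show that it is parallel to an edge of $H$.

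If $B$ is a claw, then $n=3$ or $b$ is a spoke, and criterion 3 gives $b=uxv$. By 3-connectivity, some non-local bridge attaches at $x$. Reroute $b$ through the centre of the claw. All bridges at $x$ merge into one non-local bridge, and the other bridges are unchanged. This contradicts criterion 4.

*Step 2: parts (c) and (d).*

A non-node vertex of $H$ has at least three neighbours. By Step 1, it is therefore an attachment of a non-local bridge. This proves (c).

If a subgraph as in (d) were all of $G$, then (c) and Lemma 3(d) would give $|V(G)|\le36$ for $n=3$, and $|V(G)|\le48$ for $n=4$. So the subgraph is proper, which proves (d).

*Step 3: part (b).*

Suppose that $g=v_0v_4$ is a bridge and that a crossbar $Q$ joins $s_0^\circ$ to $s_1^\circ$. In a 1-drawing of $G-g$, the spoke $s_0$ is incident with the face 0154 and one other face $\Phi$. Since $g$ cannot be added alongside $s_0$, some non-local bridge $B$ in $\Phi$ attaches in $s_0^\circ$.

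By (d), $H\cup Q\cup B\cup g$ has a 1-drawing. There $Q$ keeps $g$ out of the face 0154, and $g$ forces $B$ into it. So the attachments of $B$ lie on both 0154 and the boundary of $\Phi$. They therefore lie on $s_0$, a contradiction. ∎

## 5. A few paths cannot determine the sector

**Lemma 5.** *Let $n=4$, and let $\{b,c\}$ be a sector such that no $H$-path joins $b^\circ$ to $c^\circ$. Let $\mathcal K$ consist of at most two $H$-paths in non-local bridges, together with at most one crossbar. Then $H\cup\mathcal K$ has a 1-drawing in a sector other than $\{b,c\}$.*

*Proof.* Suppose not. By Lemma 4(d):

(†) Any two non-local bridges have, together with $H$, a 1-drawing in the sector $\{b,c\}$.

All drawings of $H$ in this sector have the same faces, apart from the position of $\times$ along $b$ and $c$. For an end $u$ of $b$ and an end $w$ of $c$, let $\Phi_{uw}$ be the face incident with the arms to $u$ and $w$. Vertices of $b^\circ\cup c^\circ$ lie only on these four faces. A vertex outside $b\cup c$ lies on at most one of them.

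We divide the non-local bridges into three kinds.

*Neutral bridges* have no attachment in $b^\circ\cup c^\circ$.

*Anchored bridges* have an attachment in $b^\circ\cup c^\circ$ and an attachment outside $b\cup c$, called an *anchor*. By (†), the anchor determines the face $\Phi_{uw}$ in which the bridge must lie. The *class* of the bridge records this face and which of $b^\circ,c^\circ$ it meets, so there are eight classes.

For each nonempty class $(\Phi_{uw},b)$, take the attachment in $b^\circ$ farthest from $u$ among all its bridges. *Select* an $H$-path joining this attachment to an anchor of its bridge. Do the same for the classes $(\Phi_{uw},c)$, measuring from $w$.

*Thin bridges* have an attachment in $b^\circ\cup c^\circ$ and all their attachments in $b\cup c$. The two ends of a crossed branch share no face. So a thin bridge meeting $b^\circ$ has exactly one attachment on $c$, namely an end $w$. We say it has class $(b,w)$, and define the classes $(c,u)$ in the same way.

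By Lemma 3(c), a bridge of class $(b,w)$ has at most two attachments on $b$, so its weight is at most 3. Its *span* is the least subpath of $b$ containing those attachments. In each of the four classes, *select* at most two bridges: for each end of the branch, one whose span comes nearest to that end.

Let $K$ be the union of the following:

- $H$, all local bridges, and $\mathcal K$;
- the selected paths and the selected bridges;
- for each thin bridge with a nontrivial span, its $H$-path between the ends of the span.

We claim that $K$ has no 1-drawing. Suppose it has one. Its sector is $\{b,c\}$. We show that its restriction to $H$ extends to a 1-drawing of $G$.

By Lemma 3(a), all spans are uncrossed. So are all edges of $H$ that have a parallel edge. Each non-local bridge can be drawn in a face: neutral bridges by (†), anchored bridges by (†) and the choice of the selected paths, and thin bridges because their spans are uncrossed. Whether two non-thin bridges in the same face overlap does not depend on the position of $\times$. By (†), they do not.

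It remains to consider a thin bridge $B$, say of class $(b,w)$, lying in $\Phi_{uw}$. Let $x$ be its attachment on $b$ nearest to $u$. Let $\alpha$ be the boundary arc of the face from $x$ through $\times$ to $w$. The selected bridge $B^*$ of class $(b,w)$ nearest to $u$ also lies in $\Phi_{uw}$.

Suppose a non-local bridge $B'$ in this face overlaps $B$. Then $B'$ attaches in the interior of $\alpha$, so it is not neutral. Three cases remain.

- *$B'$ is anchored.* The selected path of its class has one end in the interior of $\alpha$ and the other outside $b\cup c$. So this path overlaps $B^*$. This is impossible, since both are drawn as part of $K$.
- *$B'$ is thin of class $(c,u)$.* The selected bridge of this class nearest to $w$ lies in $\Phi_{uw}$. It attaches at $u$ and in $c^\circ$, while $B^*$ attaches in $b^\circ$ and at $w$. So they overlap, which is again impossible.
- *$B'$ is thin of class $(b,w)$.* Since $B$ and $B'$ overlap, their spans meet. By Lemma 3(a), they would share a face and overlap in any drawing in this sector. This contradicts (†).

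By (F2), $G$ has a 1-drawing, which is false. This proves the claim, and criticality gives $K=G$.

We now add up the weights. There are at most eight selected thin bridges. Every unselected thin bridge contains a path of $\mathcal K$, since all its edges belong to $K$.

Every non-thin non-local bridge is a union of selected paths and paths of $\mathcal K$. A bridge that is a union of $p$ $H$-paths has weight at most $4p-2$. The at most eight selected paths lie in distinct anchored bridges. The crossbar, if present, lies in a neutral bridge, because its face does not contain $\times$.

So each selected path and the crossbar contribute at most 2, and each of the other two paths of $\mathcal K$ contributes at most 4. Lemma 4(c) gives

$$|V(G)|\le 8+8\cdot3+9\cdot2+2\cdot4=58,$$

a contradiction. ∎

## 6. Excluded paths

Let $S$ be a branch with ends $u,w$, and assume that $S$ is a spoke if $n=4$. Let $\tau$ be the path formed by $u$ and the interiors of the other two branches at $u$. Define $\beta$ in the same way at $w$.

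**Lemma 6.**

*(a) No $H$-path joins $\tau-u$ to $\beta-w$. Consequently, no $H$-path joins the interiors of the two branches of a sector.*

*(b) If an $H$-path joins $\tau-u$ to $w$, then no $H$-path joins $\beta-w$ to $S-w$.*

*Proof.* If (a) fails, the path and $S$ are two disjoint paths from $\tau$ to $\beta$. If (a) holds and (b) fails, the two $H$-paths lie in different bridges. Extending the second along $S$ to $u$ again gives two disjoint paths from $\tau$ to $\beta$. In either case call these paths $L_1,L_2$. They use at most two $H$-paths.

We may assume $S=s_1$. The cycles $R$ and $X=r_0\,r_1\,s_2\,r_{n+1}\,r_n\,s_0$ traverse $\tau$ in the same direction and $\beta$ in opposite directions. So the ends of $L_1$ and $L_2$ alternate on one of these cycles.

If they alternate on $R$, we obtain a subdivision of $V_{2n+2}$, a contradiction. So they alternate on $X$. Then $X$ is the rim of a subdivision $H^*$ of $V_8$. Its spokes are $L_1$, $L_2$, and the subpaths of $R$ from $v_2$ to $v_n$ and from $v_{n+2}$ to $v_0$. Hence $n=4$.

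The path $s_3$ is a crossbar of $H^*$. By criterion 1, $H$ has a crossbar $Q$.

Suppose $Q$ joins $s_3^\circ$ to $s_j^\circ$, where $j\in\{0,2\}$. By Lemma 4(d), the bridge containing $Q$ has all its attachments on the cycle 2376 or 3407. So $Q$ avoids $L_1$ and $L_2$. Then $Q\cup s_3$ lies in an $H^*$-bridge attaching at $v_3$, at $v_7$ and in $s_j^\circ$. These three attachments lie in the cap of $H^*$ around its rim branch $s_j$, contrary to Lemma 3(c).

By symmetry, we may therefore assume that $Q$ joins $s_0^\circ$ to $s_1^\circ$. In a 1-drawing of $H\cup Q\cup L_1\cup L_2$, the crossed edges lie on both rims $R$ and $X$, and not on $r_0\cup r_4$. So the sector is $\{r_1,r_5\}$. No $H$-path joins $r_1^\circ$ to $r_5^\circ$, since it would give a subdivision of $V_{10}$. This contradicts Lemma 5. ∎

An $H$-path from $b^\circ$ to a node $w\notin b$ has *type* $(b,w)$. A bridge *has* the types of the $H$-paths it contains. A type is *short* if $b^\circ\cup\{w\}$ lies in a cap, and *long* otherwise. There are three kinds of long type.

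- **Fans.** Here $w$ is joined to an end $u$ of $b$ by a branch $S$. If $n=4$, we require that $b$ is a rim branch and $S$ is a spoke. If $n=3$, every type is a fan.
- **Jumps**, for $n=4$. These are the types $(r_i,v_k)$ with $k\in\{i+3,i-2\}$, written $[i,k]$. Here $w=v_k$ is joined to an end $u$ of $r_i$ by a path $S$ consisting of two other rim branches. We call $[i,i+3]$ and $[i+3,i+1]$ *opposite*.
- The types $(s_i,v_{i\pm2})$, for $n=4$.

**Lemma 7.** *Let $n=4$.*

*(a) The types $(s_i,v_{i\pm2})$ do not occur.*

*(b) Two opposite jump types do not both occur.*

*(c) There are no three $H$-paths of distinct jump types in three distinct bridges.*

*(d) At most eight fan types occur.*

*Proof.* (a) By symmetry, consider $(s_0,v_6)$. By the table, a path of this type can only be drawn in the face 45670. This forces the sector $\{r_0,r_3\}$, contrary to Lemmas 5 and 6(a).

For (b) and (c), we list all jump types that can be drawn in each face.

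| sector | face | jump types |
|---|---|---|
| $\{r_0,r_4\}$ | ×1234 | [0,3], [3,1], [1,4], [4,2] |
| | ×5670 | [4,7], [7,5], [5,0], [0,6] |
| $\{r_0,r_3\}$ | ×123 | [0,3], [3,1] |
| | ×370 | [0,3] |
| | ×154 | [3,1] |
| | 45670 | [4,7], [7,5], [5,0], [6,4] |

Two distinct types in the same row have alternating ends. So paths of distinct jump types in distinct bridges must lie in distinct faces.

(b) By Lemma 6(a), paths of types $[i,i+3]$ and $[i+3,i+1]$ lie in distinct bridges. By the list, they can occupy distinct faces only in the sector $\{r_i,r_{i+3}\}$. This contradicts Lemma 5.

(c) By Lemma 4(d), the three paths can be drawn together, necessarily in three distinct faces. By the list, two of them then have opposite types, contrary to (b).

(d) Each node is the node $w$ of exactly two fan types. By Lemma 6(b), fan types occur at no more than one end of each spoke. ∎

## 7. Each type occurs in only one bridge

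**Lemma 8.** *No two bridges have a common type.*

*Proof.* Two paths of the same short type $(b,w)$ have traces that share an edge at $w$, contrary to Lemma 3(b). By Lemma 7(a), it remains to treat a fan or jump type $(b,w)$. Let $S$ and $u$ be as in its definition.

*The pocket.* Let $P$ be an $H$-path from $x\in b^\circ$ to $w$. Let $Y$ be the path from $x$ along $b$ to $u$, and then along $S$ to $w$. Note that $Y-w$ lies in a cap. In each 1-drawing of $H\cup P$, one of the following holds.

**(A)** $Y$ is uncrossed and lies on the boundary of the face containing $P$.

**(B)** $Y\cap b$ is crossed by a branch $c$ that ends at $w$. Of the two faces incident with the arm $\times w$, one contains $P$. The other is bounded by this arm and the part of $Y$ from $\times$ to $w$.

For a fan, $S$ is uncrossed, because replacing $S$ by $P$ gives a frame. If $Y$ is uncrossed, it lies on a face, since its only interior node has degree 3 in $H$. Then (A) follows from (F1). If $Y$ is crossed, the first table shows that $x$ and $w$ share a face only in situation (B).

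For a jump, use the second table. Situation (B) holds for the faces ×370 and ×154, and (A) holds for the others.

In both situations, one side of the simple closed curve $P\cup Y$ contains no part of $H$, except for the open arm $\times w$ in (B). Call this side the *pocket* of $P$. We record:

(∗) Any uncrossed subpath of $Y-w$ lies, together with $w$, on a face of $H$ that meets the pocket. The cyclic order on that face agrees with the order along $Y$.

We also claim:

(∗∗) A non-local bridge other than the one containing $P$, if drawn in the pocket, has all its attachments on $Y$.

Otherwise (B) holds and the bridge attaches in $c^\circ$. Being non-local, it also attaches in $Y-w$. By Lemma 6(a), it does not attach in $b^\circ$, so it attaches in $S-w$. For a fan, this contradicts Lemma 6(b).

For a jump, we may assume $b=r_0$, $w=v_3$ and $c=r_3$. By Lemma 7(b), the bridge does not attach at $v_1$. So all its attachments are rim vertices of $T_2$. By Lemmas 3(c) and 4(a), it is local, a contradiction. This proves (∗∗).

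*Two bridges of the same type.* Suppose that distinct bridges $B_1,B_2$ have type $(b,w)$. Let $x_i$ be the attachment of $B_i$ in $b^\circ$ nearest to $u$, and let $P_i$ be the path from $x_i$ to $w$ in $B_i$. Take a 1-drawing of $H\cup B_1\cup B_2$.

We can label the bridges so that $B_2$ lies in the pocket of $P_1$. If $x_1\ne x_2$, let $x_2$ be the one nearer to $u$, and use (∗) and (F1). If $x_1=x_2$, the two paths lie in the same face, and one lies in the pocket of the other.

From now on, $Y$ and the pocket refer to $P_1$. By (∗∗), all attachments of $B_2$ lie on $Y$. By Lemma 3(c), $B_2$ is an edge or a claw.

The bridge $B_1$ has no attachment on $Y$ other than $x_1$ and $w$. Indeed, such an attachment $y$ would lie in $S-w$. By Lemma 3(a), situation (A) would hold. The path in $B_1$ from the interior of $P_1$ to $y$ would then cross $P_2$.

For a bridge with all its attachments on $Y$, define its *span* to be the least subpath of $Y-w$ containing its attachments other than $w$.

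Let $g$ be the edge of $B_2$ at $w$, and take a 1-drawing of $G-g$. By Lemma 3(a), the span of $B_2$ is uncrossed. By (∗), the attachments of $B_2$ lie on a face $\Phi$ that meets the pocket. Erase what remains of $B_2$. Since $G$ has no 1-drawing, (F2) and Lemma 4(b) show that some non-local bridge $B'$ in $\Phi$ overlaps $B_2$.

The attachments of $B_2$ lie on the part of $\partial\Phi$ that borders the pocket. Bridges drawn outside the pocket do not attach in the interior of this part. Neither does $B_1$, by the above and Lemma 6(a). So $B'\ne B_1$, and $B'$ lies in the pocket. By (∗∗), its attachments lie on $Y$. Since $B'$ and $B_2$ overlap, their spans meet.

Finally, take a 1-drawing of $H\cup B_1\cup B_2\cup B'$, which exists by Lemma 4(d). By Lemma 3(a), the union of the two spans is an uncrossed subpath of $Y-w$. By (∗) and (F1), $B_2$ and $B'$ lie in the same face, with their attachments in the same cyclic order as before. So they overlap there, a contradiction. ∎

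## 8. The count

We bound the sum in Lemma 4(c). In this section "bridge" means non-local bridge.

### Short paths

Call an $H$-path *short* if its ends lie in a common cap but not on a common branch. For a bridge $B$, let $\gamma(B)$ be the number of pairs consisting of a short path in $B$ and a non-node end of that path. We claim that

$$\sum_B\gamma(B)\le 4n. \tag{1}$$

Fix one trace for each short path. Charge each non-node end to the first node on the trace, starting from that end. This node is an interior vertex of the trace.

Two traces passing through a node $v$ share an edge. By Lemma 3(b), at most one trace passes through $v$ in each cap containing $v$, and there are at most two such caps. A trace that charges $v$ twice has $v$ as its only node. It then lies in every cap containing $v$, so it is the only trace passing through $v$. Thus each node is charged at most twice, which proves (1).

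### The weight of one bridge

Let $B$ have $a\ge1$ non-node attachments. Choose a branch $b=b(B)$ such that $B$ attaches in $b^\circ$. If $B$ has a long type, choose $b$ to be the branch of such a type.

Let $t(B)$ be the number of node attachments of $B$ not on $b$. Let $z_b\le2$ be the number on $b$. Put $\lambda(B)=1$ if $B$ has a long type, and $\lambda(B)=0$ otherwise. Then $\operatorname{wt}(B)=2(a-1)+z_b+t(B)$. We claim that

$$\operatorname{wt}(B)\le\gamma(B)+t(B)+2\lambda(B). \tag{2}$$

*Case 1: $B$ has a non-node attachment $y\notin b^\circ$.*

The interiors of two distinct branches lie in a common cap unless the branches form a sector, or $n=4$ and they are $s_i$ and $s_{i+2}$. No $H$-path joins the interiors in the first situation, by Lemma 6(a). None does in the second, by Lemma 4(d) and the first table.

So any two non-node attachments of $B$ on different branches are joined by a short path. There are at least $a-1$ such pairs, and they contribute at least $2(a-1)$ to $\gamma(B)$. This proves (2) when $\lambda(B)=1$.

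Suppose $\lambda(B)=0$, and let $v$ be an end of $b$ at which $B$ attaches. By Lemma 3(c), $v$ is not on the branch containing $y$. So the path from $y$ to $v$ in $B$ has a type, which must be short. These paths contribute a further $z_b$ to $\gamma(B)$, and (2) follows.

*Case 2: all non-node attachments of $B$ lie in $b^\circ$.*

Being non-local, $B$ has some type $(b,w)$. By Lemma 3(c), either $a=1$, or $a=2$ and $z_b=0$. So $2(a-1)+z_b\le2$, which proves (2) when $\lambda(B)=1$.

If $\lambda(B)=0$, then $\gamma(B)\ge1$, and some cap contains $w$, $b^\circ$ and an end of $b$. Lemma 3(c) then gives $a=1$ and $z_b\le1$. Again (2) follows.

### Euler's formula

Let $\mathcal N$ be the set of bridges all of whose attachments are nodes. We claim that

$$\sum_{B\notin\mathcal N}t(B)+\sum_{B\in\mathcal N}\operatorname{wt}(B)\le4n-2. \tag{3}$$

Form a bipartite graph $F$ with the $2n$ nodes on one side. On the other side put:

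- a vertex $m_b$ for each of the $3n$ branches $b$, adjacent to the ends of $b$;
- a vertex for each $B\in\mathcal N$, adjacent to the attachments of $B$.

For each $B\notin\mathcal N$, also join $m_{b(B)}$ to the $t(B)$ node attachments of $B$ that are not on $b(B)$. By Lemma 8, $F$ is simple.

The graph $F$ is a minor of a subdivision of $G$. To see this, contract the interior of each branch and of each bridge in $\mathcal N$. Contract the interior of each other bridge $B$ into $m_{b(B)}$, and delete the surplus edges. So $F$ embeds in the projective plane, and Euler's formula gives $|E(F)|\le2|V(F)|-2$.

A bridge $B\in\mathcal N$ has $\operatorname{wt}(B)+2$ attachments. The inequality therefore reads

$$6n+\sum_{B\notin\mathcal N}t(B)+\sum_{B\in\mathcal N}\bigl(\operatorname{wt}(B)+2\bigr)\le2\bigl(5n+|\mathcal N|\bigr)-2,$$

which is (3).

### Proof of Theorem 1

Let $\ell$ be the number of bridges that have a long type. Lemma 4(c) and inequalities (1)–(3) give

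$$|V(G)|\le 2n+4n+(4n-2)+2\ell=10n-2+2\ell .$$

If $n=3$, every bridge with a long type has $t(B)\ge1$. So $\ell\le10$ by (3), and $|V(G)|\le48$.

If $n=4$, Lemmas 7 and 8 show that at most eight bridges have a fan type and at most two have a jump type. No other long types occur. So $\ell\le10$, and $|V(G)|\le58$.

In both cases this contradicts the choice of $G$. ∎

## References

1. D. Archdeacon, A Kuratowski theorem for the projective plane, *J. Graph Theory* 5 (1981), 243–246.
2. A. M. Arroyo Guevara, *On 2-crossing-critical graphs with a $V_8$-minor*, thesis, University of Waterloo, 2014. hdl.handle.net/10012/8494.
3. B. A. Austin, *2-crossing critical graphs with a $V_8$ minor*, thesis, University of Waterloo, 2012. hdl.handle.net/10012/6464.
4. C. Bedsole, thesis, University of Waterloo, 2023. hdl.handle.net/10012/19317.
5. D. Bokal, B. Oporowski, R. B. Richter and G. Salazar, Characterizing 2-crossing-critical graphs, *Adv. Appl. Math.* 74 (2016), 23–208. arXiv:1312.3712.
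6. É. Czabarka, A. Helm and G. Tóth, A quantitative Kuratowski theorem, arXiv:2611.19641.
7. G. Ding, B. Oporowski, R. Thomas and D. Vertigan, Large non-planar graphs and an application to crossing-critical graphs, *J. Combin. Theory Ser. B* 101 (2011), 111–121.
8. H. H. Glover, J. P. Huneke and C. S. Wang, 103 graphs that are irreducible for the projective plane, *J. Combin. Theory Ser. B* 27 (1979), 332–370.
9. D. W. Hall, A note on primitive skew curves, *Bull. Amer. Math. Soc.* 49 (1943), 935–936.
10. R. B. Richter, Cubic graphs with crossing number two, *J. Graph Theory* 12 (1988), 363–374.
11. W. T. Tutte, *Graph Theory*, Cambridge University Press, 2001.
12. I. Urrutia-Schroeder, *Finding 3-connected 2-crossing-critical graphs with $V_8$ minors and no $V_{10}$ minors*, MMath essay, University of Waterloo, 2011.
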